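\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\pat}[2]{(#1\mbox{-}#2)}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Permutation patterns and the zeros of Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(p,q)$-Eulerian polynomial $A_n(p,q,t)$ counts permutations by two
generalized patterns and by descents, or equivalently by nestings,
crossings and weak excedances. It interpolates between the Eulerian and
the Narayana polynomials, and it is $\gamma$-positive. We show that its
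zeros in $t$ need not be real for positive $p$ and $q$. For every $q<1$
and every $p$ slightly larger than $1$, it has non-real zeros for all
large $n$. A positive proportion of the zeros can be non-real, and zeros
enter every sector about the positive axis. We then show that for $p>1$
and large $n$ the reality of the zeros is governed by a deformed theta
function. This gives two sharp thresholds: the hyperbola $pq=1$ near the
classical point $p=q=1$, and the value $p=1.798\ldots$ for small $q$. We
end with some open problems.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide whether the Eulerian polynomials
keep their real zeros when permutations are weighted by the patterns that
arise from permutation tableaux.

Let $\pi=\pi_1\cdots\pi_n$ be a permutation in $\mathcal S_n$, and let
$\des\pi$ be the number of $j$ with $\pi_j>\pi_{j+1}$. In the notation of
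Babson and Steingr\'{\i}msson \cite{BS}, $\pat{2}{31}\pi$ is the number of
pairs $i<j$ with $\pi_{j+1}<\pi_i<\pi_j$. Likewise $\pat{13}{2}\pi$ is the
number of pairs $i<j$ with $\pi_{i-1}<\pi_j<\pi_i$. The
\emph{$(p,q)$-Eulerian polynomial} is
\[
A_n(p,q,t)=\sum_{\pi\in\mathcal S_n}
p^{\pat{13}{2}\pi}\,q^{\pat{2}{31}\pi}\,t^{\des\pi}.
\]
We regard it as a polynomial in $t$, with $p$ and $q$ positive real
numbers. It is symmetric in $p$ and $q$, so we may assume $p\ge q$.

Shin and Zeng \cite{SZ} showed that the polynomial does not change if
$\pat{13}{2}$ is replaced by $\pat{31}{2}$. The bijections of
Steingr\'{\i}msson and Williams \cite{SW} then turn the three statistics
into the nestings, crossings and weak excedances studied by Corteel
\cite{Corteel}. They also turn $\pat{2}{31}$ into the number of $1$'s of a
permutation tableau that are not topmost in their columns. In particular,
the coefficients of $A_n(1,q,t)$ are the $q$-Eulerian numbers
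$\hat E_{k,n}(q)$ of Williams \cite{Williams}, which count cells of the
totally nonnegative Grassmannian.

Br\"and\'en \cite{Branden} proved that $A_n(p,q,t)$ is
\emph{$\gamma$-positive}, that is, a nonnegative combination of the
polynomials $t^i(1+t)^{n-1-2i}$. The coefficients of this expansion were
studied further in \cite{SZ,PZ}. For a palindromic polynomial with
positive coefficients, $\gamma$-positivity would follow from having only
real zeros. The zeros are indeed real for the Eulerian polynomial
$A_n(1,1,t)$ and for the Narayana polynomial $A_n(1,0,t)$. It is therefore
natural to ask whether they are real for all positive $p$ and $q$ (compare
the problems in \cite[Section 10]{Branden}).

We show that the answer is no. Section \ref{sec-example} gives a
counterexample that can be checked by hand, with $n=10^6$, $p=1.02$ and
$q=0.002$. In Section \ref{sec-sector} we show that the failure is
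widespread. For every $q<1$ and every $p>1$ close enough to $1$, there are
non-real zeros for all large $n$. The same holds on each curve
$q=p^{-\alpha}$ with $\alpha>1$. Thus non-real zeros occur at parameters
arbitrarily close to the Eulerian point $(1,1)$, and to each point $(1,q)$
with $q<1$. When $p-1$ is of order $1/n$, a positive proportion of the
zeros can be non-real. Moreover, no sector about the positive axis is free
of zeros for all parameters.

In Section \ref{sec-theta} we find what separates the two behaviors. For
$p>\max(1,q)$ and large $n$, the question reduces to the zeros of the
Laurent series
\[
\Theta_\mu(x)=\sum_{k\in\mathbb Z}p^{-k^2}\,e^{-\mu(q/p)^k}\,x^k
\qquad(\mu>0).
\]
We deduce that all zeros of $A_n(p,q,t)$ are real for large $n$ if
$pq\ge1$. Hence the condition $\alpha>1$ above cannot be relaxed. They are
also real for large $n$ if $p>p_*=1.798\ldots$, and no smaller constant
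works for all $q$. The number $p_*^2$ is the constant that governs the
zeros of the partial theta function \cite{KLV,KS}.

\section{Bijection from permutations to pairs of partitions}
\label{sec-bijection}

In this section we estimate the coefficient $a_i$ of $t^i$ in
$A_n(p,q,t)$. Put $N=n-1$ and
\[
c_h=p^h+p^{h-1}q+\dots+q^h\quad(h\ge0),\qquad c_h=0\quad(h<0).
\]
The first lemma is a form of the bijection of Fran\c{c}on and Viennot
\cite{FV}. We include the proof to fix conventions.

\begin{lemma}\label{lem-paths}
We have
\begin{equation}\label{eq-paths}
a_i=\sum_{\xi,\eta}\ \prod_{j=0}^{N}c_{h_j},\qquad
h_j=\sum_{l\le j}(\xi_l-\eta_l),
\end{equation}
where $\xi$ and $\eta$ range over the binary words of length $N$ with $i$
ones. In particular $a_i=a_{N-i}>0$ for $0\le i\le N$.
\end{lemma}

\begin{proof}
Reveal the letters of $\pi$ in the order $n,n-1,\dots,1$. Call a maximal
factor of unrevealed letters a \emph{slot}, and let $h_j+1$ be the number
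of slots after $j$ steps. Then $h_0=h_N=0$. For $1\le j\le N$, put
$\xi_j=1$ if the $j$-th letter revealed has a smaller right neighbor. Put
$\eta_j=1$ if it does not have a smaller left neighbor. Then
$h_j-h_{j-1}=\xi_j-\eta_j$, and $\xi$ has $\des\pi$ ones. The permutation
is determined by $\xi$, $\eta$ and the slot chosen at each step, and all
choices occur as long as the $h_j$ are nonnegative.

When a letter is revealed, the slots to the left of its own correspond to
the occurrences of $\pat{13}{2}$ in which it plays the $2$. The slots to
the right correspond in the same way to occurrences of $\pat{2}{31}$. So
the choice among $h+1$ slots has total weight $c_h$, which proves
\eqref{eq-paths}. The symmetry comes from
$(\xi,\eta)\mapsto(1-\eta,1-\xi)$.
\end{proof}

\begin{example}
For $\pi=25143$ we get $\xi=1100$, $\eta=0011$ and heights $0,1,2,1,0$.
The letters $4$, $3$ and $2$ contribute $p$, $p^2$ and $q$, so $\pi$ has
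weight $p^3qt^2$.
\end{example}

From now on we assume $p>1$ and $p>q>0$, and we write
\[
Q=\frac qp,\qquad \Pi=\prod_{j\ge1}\frac1{1-p^{-j}},\qquad
E=\prod_{h\ge1}(1-Q^h).
\]
Then $c_h=p^h(1-Q^{h+1})/(1-Q)$ for $h\ge0$, and $c_{h-1}\le c_h/p$ for
all $h$.

The largest term of \eqref{eq-paths} has the ones of $\xi$ at the
beginning and the ones of $\eta$ at the end. Its heights are
$h_j^*=\min(j,N-j,i,N-i)$, and its weight is
\begin{equation}\label{eq-W}
W_i=(1-Q)^{-n}\,p^{i(N-i)}\,u_i,\qquad
u_i=\prod_{j=0}^N\bigl(1-Q^{h_j^*+1}\bigr).
\end{equation}
We have $u_i=u_{N-i}$. For $i\le N/2$ the number $u_i$ increases with $i$,
and
\begin{equation}\label{eq-u}
u_i=(1-Q^{i+1})^{n-2i}\prod_{h=1}^i(1-Q^h)^2 .
\end{equation}

\begin{lemma}\label{lem-concave}
For $0<i<N$ we have $W_i^2\ge p^2\,W_{i-1}W_{i+1}$. If also $2i+2\le N$,
then
\[
W_i^2\ge W_{i-1}W_{i+1}\exp\bigl((n-2i-2)\,Q^i(1-Q)^2\bigr).
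\]
\end{lemma}

\begin{proof}
The function $g(h)=\log(1-Q^{h+1})$ is increasing and concave, and $h_j^*$
is a concave function of $i$. So each term of $\log u_i=\sum_jg(h_j^*)$ is
concave in $i$, which gives the first inequality. Each of the $n-2i-2$
indices $j$ with $i<j<N-i$ contributes
\[
2g(i)-g(i-1)-g(i+1)=\sum_{l\ge1}\frac{Q^{li}(1-Q^l)^2}{l}\ge Q^i(1-Q)^2
\]
to $\log(u_i^2/u_{i-1}u_{i+1})$. This gives the second.
\end{proof}

We now describe the other terms by how far they are from the largest. Let
$\lambda$ be the partition whose parts count the zeros to the left of each
one of $\xi$. Let $\nu$ be the partition whose parts count the zeros to
the right of each one of $\eta$. This is a bijection from pairs
$(\xi,\eta)$ to pairs of partitions in an $i\times(N-i)$ rectangle. Moving
a one of $\xi$ one place to the right lowers exactly one height by $1$. So
does moving a one of $\eta$ one place to the left. Hence $h_j\le h_j^*$
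and $\sum_j(h_j^*-h_j)=|\lambda|+|\nu|$. It follows that
\begin{equation}\label{eq-term}
\prod_jc_{h_j}\le W_i\,p^{-|\lambda|-|\nu|}.
\end{equation}

\begin{prop}\label{prop-bounds}
For all $i$ we have $W_i\le a_i\le\Pi^2W_i$. If $L$ is a positive integer
and $3L<i\le N/2$, then
\begin{equation}\label{eq-lower}
\frac{a_i}{\Pi^2W_i}\ge(1-Q^{i-3L})^{4L}\prod_{j>L}(1-p^{-j})^4 .
\end{equation}
In particular, for fixed $p$ and $q$, we have $a_i/W_i\to\Pi^2$ as
$\min(i,N-i)\to\infty$.
\end{prop}

\begin{proof}
The upper bound follows by summing \eqref{eq-term} over all pairs of
partitions. For \eqref{eq-lower}, keep only the terms in which $\lambda$
and $\nu$ fit in an $L\times L$ square. Then $h_j\ne h_j^*$ only if
$|j-i|<L$ or $|j-(N-i)|<L$. For each of these at most $4L$ indices we have
$h_j^*\ge i-L$ and $h_j\ge h_j^*-2L\ge i-3L$. Therefore
\[
c_{h_j}/c_{h_j^*}\ge p^{h_j-h_j^*}(1-Q^{i-3L}),
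\]
and the term is at least $W_i\,p^{-|\lambda|-|\nu|}(1-Q^{i-3L})^{4L}$.
Finally, the sum of $p^{-|\lambda|}$ over the square is
\[
\prod_{j=1}^L\frac{1-p^{-L-j}}{1-p^{-j}}\ge\Pi\prod_{j>L}(1-p^{-j})^2 .
\]
For the last assertion, use symmetry and take $L=\lfloor i/4\rfloor$.
\end{proof}

\section{A counterexample}\label{sec-example}

When $i$ is small compared with $n$, we can be more precise. Put
\[
P_i=\prod_{h<i}\Bigl(\frac{c_i}{c_h}-1\Bigr).
\]

\begin{lemma}\label{lem-small}
For $i\le N/2$ and $K=\lfloor N/2\rfloor-i$ we have
\[
\bigl|a_i\,P_i^2\,c_i^{-n}-1\bigr|\le p^{-K/2}\,(1-p^{-1/2})^{-2i}.
\]
\end{lemma}

\begin{proof}
If $|\lambda|+|\nu|\le K$, then all ones of $\xi$ precede all ones of
$\eta$. The heights rise to $i$, stay there, and fall back to $0$. Suppose
they pause $e_h$ times at height $h<i$ on the way up, and $e_h'$ times on
the way down. Then $|\lambda|=\sum_h(i-h)e_h$ and
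$|\nu|=\sum_h(i-h)e'_h$, and the term equals
\[
W_i\prod_{h<i}(c_h/c_i)^{e_h+e_h'}.
\]
This expression also satisfies the bound in \eqref{eq-term}. Its sum over
all $e_h,e'_h\ge0$ is $c_i^n/P_i^2$, which is at least $W_i$.

Thus $a_i$ and $c_i^n/P_i^2$ are sums of nonnegative terms that agree
whenever $|\lambda|+|\nu|\le K$. In either sum, the remaining terms add up
to at most
\[
W_i\,p^{-K/2}\sum_{\lambda,\nu}p^{-(|\lambda|+|\nu|)/2},
\]
where $\lambda$ and $\nu$ have at most $i$ parts. The last sum is at most
$(1-p^{-1/2})^{-2i}$.
\end{proof}

\begin{theorem}\label{thm-example}
For $n=10^6$, the polynomial $A_n(1.02,\,0.002,\,t)$ has a non-real zero.
\end{theorem}

\begin{proof}
If all zeros were real, we could write $A_n=\prod_j(1+r_jt)$ with $r_j>0$.
Comparing coefficients of $t^6$ in $A_n(t)A_n(-t)=\prod_j(1-r_j^2t^2)$
would give
\begin{equation}\label{eq-graeffe}
a_3^2-2a_2a_4+2a_1a_5-2a_0a_6>0 .
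\end{equation}
By Lemma \ref{lem-small}, $a_i$ equals $c_i^n/P_i^2$ with relative error
less than $10^{-100}$ for $i\le5$. To four significant digits,
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
P_i&2.200\cdot10^{-2}&8.490\cdot10^{-4}&5.115\cdot10^{-5}
&4.182\cdot10^{-6}&4.332\cdot10^{-7}
\end{array}
\]
Since $Q=1/510$, we also have
\[
\Bigl(\frac{c_3^2}{c_2c_4}\Bigr)^n
=\Bigl(\frac{(1-Q^4)^2}{(1-Q^3)(1-Q^5)}\Bigr)^n<1.008
\]
and
\[
\Bigl(\frac{c_1c_5}{c_2c_4}\Bigr)^n
=\Bigl(\frac{(1-Q^2)(1-Q^6)}{(1-Q^3)(1-Q^5)}\Bigr)^n<0.022 .
\]
The table gives $(P_2P_4/P_3^2)^2<1.85$ and $(P_2P_4/P_1P_5)^2<0.14$.
Hence $a_3^2<1.87\,a_2a_4$ and $a_1a_5<0.004\,a_2a_4$, which contradicts
\eqref{eq-graeffe}.
\end{proof}

The cause is the factor $(1-Q^{i+1})^{n-2i}$ in \eqref{eq-u}. It
suppresses the first few coefficients and hardly changes the later ones.
The next two sections measure the effect of this cutoff in general.

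\section{How the zeros leave the real line}\label{sec-sector}

Since the coefficients are positive, a zero with $|\arg t|<\pi$ is not
real. We count zeros with multiplicity.

\begin{theorem}\label{thm-sector}
Let $0<\theta\le\pi$ and $\alpha_0>2\pi/\theta-1$. There is a constant
$C>1$ with the following property. If
\[
0<\log p<\frac1C,\qquad q=p^{-\alpha}\ \text{ with }\ \alpha\ge\alpha_0,
\qquad n\ge\frac{C^\alpha}{\log p},
\]
then $A_n(p,q,t)$ has at least $1/(C\log p)$ zeros in the sector
$|\arg t|<\theta$.
\end{theorem}

The proof rests on Proposition \ref{prop-limit} and Lemma
\ref{lem-branch} below. We compute the limit of $\log A_n$ on the positive
axis and show that it has a singularity in the sector. Deducing zeros from
such a singularity is a standard idea in statistical mechanics; see for
instance \cite{Sokal}.

Write
\[
\eps=\log p,\qquad b=\alpha+1,\qquad M=\frac{\log(n\eps)}{b},\qquad
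m=\frac M\eps-1 .
\]
Then $Q=e^{-b\eps}$. The number $m$ need not be an integer. We consider a
sequence of triples $(p,\alpha,n)$ along which
\begin{equation}\label{eq-regime}
\eps\to0,\qquad M\to\infty,\qquad 2\le b\to B\in[2,\infty].
\end{equation}
Put $\kappa=\Pi^2E^2(1-Q)^{-n}p^{m^2}$, and for $s\in\C$ define
\[
U_n(s)=\eps\log\bigl|\kappa^{-1}e^{-ms}A_n(p,q,p^{2m-N}e^s)\bigr|.
\]

\begin{prop}\label{prop-limit}
Under \eqref{eq-regime}, $U_n$ converges locally uniformly on $\R$ to
\[
\Phi(s)=
\begin{cases}
\max_{y\in\R}\bigl(sy-y^2-e^{-By}\bigr)&\text{if }B<\infty,\\[2pt]
\max(s,0)^2/4&\text{if }B=\infty.
\end{cases}
\]
\end{prop}

\begin{proof}
Put $y_i=\eps(i-m)$. By \eqref{eq-W},
\[
U_n(s)=\eps\log\Bigl|\sum_ie^{(sy_i+f_i)/\eps}\Bigr|,\qquad
f_i=-y_i^2+\eps\log\frac{u_i}{E^2}+\eps\log\frac{a_i}{\Pi^2W_i}.
\]
Fix $R>0$. The following estimates are uniform for $|y_i|\le R$. We have
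\[
Q^{i+1}=\frac{e^{-by_i}}{n\eps}\le e^{-2(M-R)}\to0,\qquad
\frac in\le(M+R)e^{-2M}\to0 .
\]
Since $1-Q\ge\eps$ for small $\eps$, we get
\begin{equation}\label{eq-tail}
\eps\sum_{h>i}\bigl|\log(1-Q^h)\bigr|\le2Q^{i+1}\to0 .
\end{equation}
So \eqref{eq-u} gives $\eps\log(u_i/E^2)=-(1+o(1))e^{-by_i}+o(1)$.

Next apply \eqref{eq-lower} with $L=\lceil M/(4\eps)\rceil$. Eventually
$\eps(i-3L)\ge M/5$, and so
\[
\Bigl|\eps\log\frac{a_i}{\Pi^2W_i}\Bigr|
=O\bigl(Me^{-2M/5}+e^{-M/4}\bigr)=o(1).
\]
Therefore
\begin{equation}\label{eq-local}
f_i=-y_i^2-(1+o(1))\,e^{-by_i}+o(1)\qquad(|y_i|\le R).
\end{equation}

For arbitrary $i$, we have $a_i\le\Pi^2W_i$ and
$u_i\le u_{\lfloor N/2\rfloor}$. Together with \eqref{eq-u} and
\eqref{eq-tail}, these give $f_i\le-y_i^2+o(1)$ uniformly in $i$.

Now let $s$ be real and take $R\ge2|s|+1$. The terms with $|y_i|>R$
eventually add up to at most $e^{-R^2/(4\eps)}$, which is negligible for
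large $R$. The other terms number $O(1/\eps)$, and their $y_i$ are spaced
$\eps$ apart. So the largest of them determines the limit, and
\eqref{eq-local} gives $U_n(s)\to\Phi(s)$. When $B=\infty$, we use that
$e^{-by}$ tends to $0$ for $y>0$ and to $\infty$ for $y<0$. The
convergence is locally uniform because each $U_n$ is convex on $\R$.
\end{proof}

Let $S_\theta$ be the strip $|\im s|<\theta$.

\begin{lemma}\label{lem-branch}
If $B>2\pi/\theta$, then $\Phi$ has no holomorphic extension to
$S_\theta$.
\end{lemma}

\begin{proof}
This is clear for $B=\infty$. Let $B$ be finite, and put
$G(y)=2y-Be^{-By}$. The maximum that defines $\Phi(s)$ is attained where
$G(y)=s$, so $\Phi'(G(y))=y$ for real $y$. Suppose that $\Phi$ extends to
$S_\theta$. Then this identity holds on the component of
$G^{-1}(S_\theta)$ that contains $\R$. Consider the segment
\[
y(\tau)=\frac1B\Bigl(\log\frac{B^2}2+\sqrt{-1}\,\tau\Bigr),
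\qquad0\le\tau\le\pi .
\]
On it, $\im G(y(\tau))=2(\tau+\sin\tau)/B$ lies between $0$ and
$2\pi/B<\theta$. So the whole segment is in that component. Differentiating
the identity gives $\Phi''(G(y))\,G'(y)=1$ there. But $G'(y(\pi))=0$, a
contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{thm-sector}.

\begin{proof}
Suppose that no $C$ works, and choose a counterexample $(p,\alpha,n)$ for
each $C=2,3,\dots$. Since $\alpha\ge\alpha_0>1$, we have $b>2$ and
$M\ge\frac12\log C$. So \eqref{eq-regime} holds along a subsequence, with
$B\ge\alpha_0+1>2\pi/\theta$. The number of zeros in the sector is
$o(1/\eps)$.

Each $U_n$ is subharmonic on $\C$. Since the coefficients are positive,
$U_n(s)\le U_n(\re s)$. By Proposition \ref{prop-limit}, the $U_n$ are
bounded above on compact sets and do not tend to $-\infty$. By the
compactness theorem for subharmonic functions \cite[Theorem
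4.1.9]{Hormander}, a subsequence converges in $L^1_{\rm loc}$ to a
subharmonic function $U$, and $\limsup U_n\le U$ everywhere.

The measure $\Delta U_n/2\pi$ has mass $\eps$ at each point $s$ for which
$p^{2m-N}e^s$ is a zero of $A_n$. Its total mass in $S_\theta$ is thus
$o(1)$, and so $U$ is harmonic in $S_\theta$. We have
$U(s)\le\Phi(\re s)$ almost everywhere, hence throughout $S_\theta$ by
continuity. On $\R$ we also have $\Phi=\lim U_n\le U$. Therefore $U=\Phi$
on $\R$.

Write $U=\re H$ with $H$ holomorphic in $S_\theta$. Then
$\frac12\bigl(H(s)+\overline{H(\bar s)}\bigr)$ is a holomorphic extension
of $\Phi$ to $S_\theta$. This contradicts Lemma \ref{lem-branch}.
\end{proof}

\begin{corollary}\label{cor-sector}
\leavevmode
\begin{enumerate}
\item Let $0<q<1$ and $0<\theta\le\pi$. For every $p>1$ close enough to
$1$, the polynomial $A_n(p,q,t)$ has a non-real zero with
$|\arg t|<\theta$ for all large $n$.
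\item Let $\alpha>1$. For every $p>1$ close enough to $1$, the polynomial
$A_n(p,p^{-\alpha},t)$ has a non-real zero for all large $n$.
\item Let $\alpha>1$. There are $\beta,\delta>0$ such that
$A_n(e^{\beta/n},e^{-\alpha\beta/n},t)$ has at least $\delta n$ non-real
zeros for all large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the exponent $\alpha=\log(1/q)/\log p$ tends to infinity as
$p\to1$. For (2) and (3), take $\theta=\pi$ and $\alpha_0=\alpha$. In (3),
put $\beta=C^\alpha$ and $\delta=1/(C\beta)$.
\end{proof}

\section{Theta functions}\label{sec-theta}

We now fix $p>\max(1,q)$ and let $n\to\infty$. For $\mu\ge0$, the series
\[
\Theta_\mu(x)=\sum_{k\in\mathbb Z}p^{-k^2}e^{-\mu Q^k}x^k
\]
is holomorphic on $\C^*=\C\setminus\{0\}$. By its zeros we mean those in
$\C^*$. Jacobi's triple product gives
\begin{equation}\label{eq-jacobi}
\Theta_0(x)=\prod_{j\ge1}(1-p^{-2j})(1+p^{1-2j}x)(1+p^{1-2j}/x),
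\end{equation}
so the zeros of $\Theta_0$ are real and simple.

We set $W_i=0$ for $i$ outside $[0,N]$. For $0\le m\le N$ and $r>0$, put
$g_k=W_{m+k}r^k/W_m$. Lemma \ref{lem-concave} implies that
\begin{equation}\label{eq-dom}
g_{\pm k}\le g_{\pm1}^{\,k}\,p^{-k(k-1)}\qquad(k\ge1).
\end{equation}

\begin{prop}\label{prop-theta}
Let $n\to\infty$, and let $m=m(n)\le N/2$ be integers with
$nQ^{m+1}\to\mu\in[0,\infty)$. Put $r=p^{2m-N}$. Then
\[
\frac{A_n(p,q,rx)}{a_m\,(rx)^m}\longrightarrow e^\mu\,\Theta_\mu(x)
\]
locally uniformly on $\C^*$.
\end{prop}

\begin{proof}
Necessarily $m\to\infty$. Fix $k$. If $\mu>0$, then $m=O(\log n)$, and
\eqref{eq-u} gives $u_{m+k}\to E^2e^{-\mu Q^k}$. The same limit holds for
$\mu=0$, because $\min(m+k,N-m-k)\ge m-|k|$. So by \eqref{eq-W},
\[
g_k\to e^\mu\,p^{-k^2}e^{-\mu Q^k}.
\]
By Proposition \ref{prop-bounds}, the coefficient $a_{m+k}r^k/a_m$ has the
same limit and is at most $\Pi^2g_k$. Now \eqref{eq-dom} gives dominated
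convergence.
\end{proof}

\begin{theorem}\label{thm-criterion}
Let $p>\max(1,q)$.
\begin{enumerate}
\item If the zeros of $\Theta_\mu$ are real and simple for every $\mu>0$,
then the zeros of $A_n(p,q,t)$ are real and simple for all large $n$.
\item If some $\Theta_\mu$ has a non-real zero, then $A_n(p,q,t)$ has a
non-real zero for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (2), take $n=\lfloor\mu Q^{-m-1}\rfloor$ with $m\to\infty$, and apply
Proposition \ref{prop-theta} and Hurwitz's theorem.

For (1), call a zero \emph{bad} if it is non-real or multiple. For
functions with real coefficients, a limit of bad zeros under locally
uniform convergence to a nonzero function is again bad. Indeed, if
non-real zeros tend to a real point, then so do their conjugates.

Suppose that $A_n$ has a bad zero $\zeta_n$ for infinitely many $n$. Since
$A_n$ is palindromic, we may assume $|\zeta_n|\le1$. Choose $m$ to maximize
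$W_m|\zeta_n|^m$. Since $W_i=W_{N-i}$, we may take $m\le N/2$. Pass to a
subsequence along which $nQ^{m+1}\to\mu\in[0,\infty]$.

Suppose first that $\mu<\infty$. The ratios $W_{m\pm1}p^{\pm(2m-N)}/W_m$
have positive limits, as in the proof of Proposition \ref{prop-theta}. By
the choice of $m$, the points $\zeta_np^{N-2m}$ therefore stay in a compact
subset of $\C^*$. So $\Theta_\mu$ has a bad zero. This contradicts the
hypothesis if $\mu>0$, and \eqref{eq-jacobi} if $\mu=0$.

Suppose now that $\mu=\infty$, so that $m=O(\log n)$. Define $g_k$ with
$r=|\zeta_n|$. Then $g_0=1$, and $g_k$ decreases as $k$ moves away from
$0$. By the second part of Lemma \ref{lem-concave}, we have
$g_{-1}g_1\to0$ and $g_{\pm2}\to0$. The coefficient of $x^k$ in
\[
\frac{A_n(p,q,rx)}{W_m(rx)^m}
\]
lies between $g_k$ and $\Pi^2g_k$. By \eqref{eq-dom}, a subsequence of
these functions converges locally uniformly on $\C^*$ to $d+d'x$ or
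$d+d'/x$, where $d\ge1$ and $d'\ge0$. The limit must have a bad zero on the
unit circle, which is impossible.
\end{proof}

It remains to study $\Theta_\mu$. We say that a real polynomial is
\emph{$Q$-separated} if its zeros are $-r_1,\dots,-r_d$ with $r_1>0$ and
$r_{j+1}\ge r_j/Q$ for all $j$. The next lemma is a simple case of the
theory of logarithmic mesh; see \cite{Lamprecht}.

\begin{lemma}\label{lem-mesh}
If $f$ is $Q$-separated and $0<a<1$, then so is $f(x)-af(Qx)$.
\end{lemma}

\begin{proof}
The new polynomial has the same degree and a nonzero constant term. By
continuity we may assume that $r_{j+1}>r_j/Q$ for all $j$. We may also
assume $f(0)>0$. Then $f(x)-af(Qx)$ is positive at $0$, and it has sign
$(-1)^j$ at both $-r_j$ and $-r_j/Q$. So its zeros $-s_1,\dots,-s_d$ satisfy
$0<s_1<r_1$ and $r_j/Q<s_{j+1}<r_{j+1}$. In particular $s_{j+1}>s_j/Q$.
\end{proof}

\begin{prop}\label{prop-hyperbola}
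If $pq\ge1$, then the zeros of every $\Theta_\mu$ are real and simple.
\end{prop}

\begin{proof}
Let $f_K$ be $x^K$ times the product of the first $K$ factors of
\eqref{eq-jacobi}. Its consecutive zeros have ratio $p^2$. Since $pq\ge1$
means $p^2\ge1/Q$, the polynomial $f_K$ is $Q$-separated. Apply Lemma
\ref{lem-mesh} $J$ times with $a=\mu Q^{-K}/J$, and let $J\to\infty$. This
multiplies the coefficient of $x^{K+k}$ by $e^{-\mu Q^k}$, and the result
is $Q$-separated.

Now divide by $x^K$ and let $K\to\infty$. The coefficients are bounded by
a constant times $p^{-k^2}$, so we obtain $\Theta_\mu$ as a locally
uniform limit. By Hurwitz's theorem its zeros are negative. They are
simple, since consecutive zeros of the approximants have ratio at least
$1/Q$.
\end{proof}

We will use two published results. There is a constant $p_*$, with
$p_*^2=3.2336\ldots$, that has the following properties.
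\begin{itemize}
\item For $p>1$, the partial theta function $\sum_{k\ge0}p^{-k^2}x^k$ has
only real zeros if and only if $p\ge p_*$ (Katkova, Lobova and Vishnyakova
\cite{KLV}).
\item Let $\sum_{k\ge0}d_kx^k$ be entire with all $d_k>0$. If the
quotients $d_k^2/(d_{k-1}d_{k+1})$ decrease to a limit that is at least
$p_*^2$, then all its zeros are real (Nguyen and Vishnyakova \cite{NV}).
\end{itemize}

\begin{prop}\label{prop-partial}
If $p>p_*$, then the zeros of every $\Theta_\mu$ are real and simple. If
$1<p<p_*$ and $Q$ is small enough, then $\Theta_{\sqrt Q}$ has a non-real
zero.
\end{prop}

\begin{proof}
Let $\mu>0$. For the coefficients of $\Theta_\mu$, the quotients above are
\[
p^2\exp\bigl(\mu Q^{k-1}(1-Q)^2\bigr),
\]
and they decrease to $p^2$. Let $p\ge p_*$. By \cite{NV}, the part of the
series with $k\ge-K$ has only real zeros. Letting $K\to\infty$, we see
that $\Theta_\mu$ does too.

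For simplicity of the zeros we use the heat equation, as in \cite{CSV}.
Keep $Q$ and $\mu$ fixed, and write $F(s,\eps)=\Theta_\mu(-e^s)$ with
$\eps=\log p$. Then $\partial_\eps F=-\partial_s^2F$. Suppose that $p>p_*$
and that $F(\cdot,\eps)$ has a zero of order $d\ge2$ at a real point $s_0$.
By Taylor expansion, as $\tau\downarrow0$,
\[
\tau^{-d/2}F(s_0+\sqrt\tau\,w,\ \eps-\tau)\longrightarrow
c\sum_{0\le j\le d/2}\frac{w^{d-2j}}{j!\,(d-2j)!},\qquad c\ne0,
\]
locally uniformly in $w$. The limit is not a monomial and has no nonzero
real zero, so it has a non-real zero. Hence $\Theta_\mu$ has a non-real
zero for slightly smaller $p$. This contradicts the previous paragraph.

For the second assertion, let $\mu=\sqrt Q$ and $Q\to0$. Then
$e^{-\mu Q^k}$ tends to $1$ for $k\ge0$ and to $0$ for $k<0$. So
$\Theta_\mu$ tends to the partial theta function, which has a non-real zero
by \cite{KLV}. Hurwitz's theorem completes the proof.
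\end{proof}

Theorem \ref{thm-criterion}, together with Propositions
\ref{prop-hyperbola} and \ref{prop-partial}, gives the following.

\begin{corollary}\label{cor-real}
Let $p>\max(1,q)$.
\begin{enumerate}
\item If $pq\ge1$ or $p>p_*$, then the zeros of $A_n(p,q,t)$ are real and
simple for all large $n$.
\item If $p<p_*$ and $q$ is small enough, then $A_n(p,q,t)$ has a non-real
zero for infinitely many $n$.
\end{enumerate}
\end{corollary}

Combining this with Corollary \ref{cor-sector}, we get a dichotomy at the
Eulerian point.

\begin{corollary}
Fix $\alpha>-1$, and let $p>1$ be close enough to $1$. If $\alpha\le1$,
then $A_n(p,p^{-\alpha},t)$ has only real zeros for all large $n$. If
$\alpha>1$, then it has a non-real zero for all large $n$.
\end{corollary}

\section{Open problems and other remarks}

Our results do not classify all triples $(n,p,q)$. The positive results
hold only for large $n$, and all our estimates need $p>\max(1,q)$. We list
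what is left.

\begin{enumerate}
\item Are the zeros of $A_n(p,q,t)$ real for \emph{every} $n$ when
$pq\ge1$? Corollary \ref{cor-sector} shows that $pq\ge1$ cannot be replaced
by $p^\alpha q\ge1$ with $\alpha>1$.

\item Are the zeros always real when $p$ and $q$ are both less than $1$?
In that range the weights $c_h$ tend to $0$, so the terms that dominate
\eqref{eq-paths} are quite different from the ones used here.

\item Describe the set of $(p,q)$ for which some $\Theta_\mu$ has a
non-real zero. By Section \ref{sec-theta}, it lies in the region $pq<1$,
$p\le p_*$. Is its boundary a curve from $(1,1)$ to $(p_*,0)$?

\item What is the least $n$ for which $A_n(p,q,t)$ has a non-real zero for
some positive $p$ and $q$? The value $10^6$ in Theorem \ref{thm-example}
was chosen to make the check easy, and is presumably far from the least.
\end{enumerate}

Finally, write $A_n(p,q,t)=(1+t)^{n-1}\Gamma_n\bigl(t/(1+t)^2\bigr)$. The
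coefficients of $\Gamma_n$ are nonnegative, and up to powers of $2$ they
count permutations by peaks and the two patterns \cite{Branden}. If the
zeros of $\Gamma_n$ are real, then they are negative, and the zeros of
$A_n$ are real too. So each of our counterexamples is also a
counterexample for these peak polynomials.

\end{document}
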